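# Short Proofs for the Uniform Kernelization Complexity of Hitting Forbidden Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $\mathcal F$-Minor-Free Deletion one must destroy all minors from a fixed family $\mathcal F$ by deleting at most $k$ vertices. Giannopoulou, Jansen, Lokshtanov and Saurabh showed that the degree of a polynomial kernel must in general grow with $\mathcal F$, but need not do so for deletion to bounded treedepth. We give short proofs of both theorems, with better bounds.

1. Treewidth-$(d-1)$ Deletion and two related problems have no compression to $O(k^{d-\epsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, even when parameterized by vertex cover. The earlier exponent was $d/2$. The proof is a direct composition with one kind of gadget.
2. Treedepth-$\eta$ Deletion has a kernel with $(2\eta)^{O(\eta)}k^4$ vertices and edges. The earlier bound was $2^{O(\eta^2)}k^6$ vertices. The algorithm has one nontrivial rule, which deletes edges, and its correctness rests on two one-paragraph lemmas about treedepth.

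## 1 Introduction

A kernel is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded in terms of a parameter. When a whole family of problems has polynomial kernels, one can ask how the degree varies across the family. A central example is $\mathcal F$-Minor-Free Deletion, which includes Vertex Cover and Feedback Vertex Set. Fomin et al. [8] gave it a kernel of size $f(\mathcal F)\cdot k^{g(\mathcal F)}$ whenever $\mathcal F$ contains a planar graph. This leads to the following question.

> When can the kernel be made *uniformly polynomial*, with an exponent independent of $\mathcal F$?

Giannopoulou, Jansen, Lokshtanov and Saurabh [11] gave one negative and one positive answer. We reprove both. Write $K_d$ and $P_d$ for the clique and the path with $d$ vertices. The negative answer is the next theorem, which appears in [11] with exponents $d/2$ and $d/4$ in place of $d$ and $d/2$.

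**Theorem 1.** *Fix $d\ge 3$ and $\epsilon>0$. Consider any of the problems*

1. *$\{K_{d+1}\}$-Minor-Free Deletion,*
2. *$\{K_{d+1},P_{4d}\}$-Minor-Free Deletion,*
3. *Treewidth-$(d-1)$ Deletion,*

*and let the parameter $p$ be either the solution size or the size of a vertex cover of the input graph. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, the problem has no compression to $O(p^{d-\epsilon})$ bits and no kernel with $O(p^{d/2-\epsilon})$ vertices.*

The positive answer is the main technical result of [11], and our main subject. Call $Z\subseteq V(G)$ a *modulator* of $G$ if $G-Z$ has treedepth at most $\eta$.

> **Treedepth-$\eta$ Deletion**
> **Input:** A graph $G$ and an integer $k\geq 1$.
> **Parameter:** $k$.
> **Question:** Does $G$ have a modulator with at most $k$ vertices?

**Theorem 2.** *For every fixed $\eta\ge1$, Treedepth-$\eta$ Deletion has a kernel with $(2\eta)^{O(\eta)}k^4$ vertices and edges. The kernel outputs a subgraph of $G$ and leaves $k$ unchanged.*

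This implies the bound of $2^{O(\eta^2)}k^6$ vertices in [11]. The proof is in Sections 4 and 5 and does not depend on Section 3.

**Techniques.** Like [11], we start from an approximate modulator $S$ and a treedepth decomposition of $G-S$. The algorithm of [11] adds edges and builds a second set from minimum separators. It then runs a recursive procedure, governed by seven invariants, that alternates edge additions, edge removals and vertex removals. Two observations let us replace all of this by one rule.

The first concerns restoring the deleted edges between a vertex $s$ and a set $D$. In [11, Lemmas 4.3 and 4.7] they are restored one at a time, each time rearranging a decomposition by induction until a connected part of $D$ lies below $s$. But $D$ only has to become *comparable* with $s$. It is enough to cut out the vertices of $D$ that are incomparable with $s$ and hang them below $s$, all at once (Lemma 4.2).

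The second is that one number $r(v)$ controls how many vertices an optimal solution uses below a node $v$. It counts the pairs of $S$ that the subtree of $v$ connects and that few other subtrees connect. The same rule therefore works at every node. Since the sum of all $r(v)$ is $O(k^3)$, the size bound is a direct count.

Several ingredients are inherited. Lemma 4.1 merges Lemmas 4.1 and 4.2 of [11]. The exchange argument in Claim 5.2 is a quantitative form of [11, Lemma 4.4], an idea that goes back to the near-protrusions of [8]. Keeping the widest few pieces attached to each vertex or pair is a known device. It is used for pathwidth in [2, 10] and for treedepth in [11] and in the *cores* of Chen et al. [4].

For Theorem 1, the use of large cliques in which $d$ vertices survive is taken from [11]. So is the gadget that completes an unwanted set to a $K_{d+1}$. We arrange these as in the textbook reduction from 3-SAT to Vertex Cover, and split the index of an instance into $d$ blocks as in [6]. This removes the need for the lower bound of Dell and Marx [6] on set matching, on which [11] relies.

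**Related Results.** Cygan et al. [5] gave a non-uniform polynomial kernel for treewidth deletion parameterized by vertex cover. Lochet and Sharma [12] obtained a uniform kernel for excluding $K_{2,p}$. Lossy ways around the lower bound were studied by Agrawal and Ramanujan [1] and by Sharma and Włodarczyk [14]. Ghazy et al. [10] recently gave uniform kernels for pathwidth deletion under structural parameters. They quote both theorems of [11] with the original bounds, and we know of no earlier simplification of either proof.

## 2 Preliminaries

### 2.1 Graphs and treedepth

Graphs are finite and simple. For $X\subseteq V(G)$, the set $N_G(X)$ consists of the vertices outside $X$ with a neighbor in $X$. We call $X$ *connected* if $G[X]$ is connected.

In a rooted forest $T$, every vertex is its own ancestor and descendant. We write $\mathrm{anc}_T(v)$ for the set of ancestors of $v$, and $T_v$ for the set of its descendants. The *depth* of $v$ is $\mathrm{depth}_T(v)=|\mathrm{anc}_T(v)|$, and the *height* of $T$ is the largest depth. Two vertices are *comparable* if one is an ancestor of the other.

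A *decomposition* of $G$ is a rooted forest on $V(G)$ in which the ends of every edge are comparable. The *treedepth* $\mathrm{td}(G)$ is the least height of a decomposition. Restricting the ancestor relation to a subset of the vertices gives a decomposition of the induced subgraph, and no depth increases. A path on $2^\eta$ vertices has treedepth $\eta+1$.

**Observation 2.1.** *In a decomposition, every neighbor of a descendant of $s$ is comparable with $s$.*

A decomposition $T$ is *nice* if every $T_v$ is connected. The treedepth of a graph is the maximum over its components, and a connected graph $H$ satisfies $\mathrm{td}(H)=1+\min_v\mathrm{td}(H-v)$. For fixed $\eta$, following this recurrence for $\eta$ levels takes polynomial time. It either shows $\mathrm{td}(G)>\eta$ or yields a nice decomposition of minimum height. Using the algorithm of Reidl et al. [13] for the treedepth tests reduces the time to $2^{O(\eta^2)}|V(G)|^{O(1)}$.

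The following approximation is due to Gajarský et al. [9]. We include a proof for completeness.

**Lemma 2.1.** *For fixed $\eta$, one can in polynomial time find a modulator $S$ with $|S|\le 2^\eta k$ or conclude that $(G,k)$ is a no-instance.*

*Proof.* Start with $S=\emptyset$ and $H=G$. While $\mathrm{td}(H)>\eta$, compute a depth-first search forest $T$ of $H$. It is both a decomposition and a subgraph of $H$. If $T$ contains a path on $2^\eta$ vertices, let $A=B$ be its vertex set. Otherwise take a deepest $v$ with $\mathrm{td}(H[T_v])>\eta$, and let $A=\mathrm{anc}_T(v)$ and $B=T_v$. Add $A$ to $S$ and delete $A\cup B$ from $H$.

In both cases $|A|\le2^\eta$, and $B\setminus A$ has treedepth at most $\eta$ and no neighbor in the new $H$. Hence the final $S$ is a modulator. The sets $B$ are pairwise disjoint and have treedepth greater than $\eta$, so a yes-instance takes at most $k$ rounds. ∎

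### 2.2 Parameterized complexity and kernelization

A *compression* of size $f$ maps, in polynomial time, an instance with parameter $p$ to an equivalent instance of some fixed problem that has at most $f(p)$ bits. A *kernel* is a compression of a problem into itself. Theorem 1 uses the standard criterion of Dell and van Melkebeek [7], in the form given in [3] and specialized to 3-SAT.

**Proposition 2.1** ([3, 7])**.** *Let $\mathcal Q$ be a parameterized problem and $d\ge1$ an integer. Suppose that a polynomial-time algorithm turns any $t$ formulas in 3-CNF over the same $n$ variables into one instance of $\mathcal Q$ with parameter at most $t^{1/d+o(1)}n^{O(1)}$. Suppose also that this is a yes-instance exactly when at least one formula is satisfiable. If $\mathcal Q$ has a compression of size $O(p^{d-\epsilon})$ for some $\epsilon>0$, then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

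## 3 Kernelization lower bounds

### 3.1 The construction

**Lemma 3.1.** *Fix $d\ge3$. From $t\geq 2$ formulas in 3-CNF over $n$ variables, one can compute in polynomial time a graph $G$, a vertex cover of $G$ of size $x=O(n^3t^{1/d}\log t)$, and an integer $k\le x$, with the following properties.*

1. *If $G-Z$ has no $K_{d+1}$ subgraph for some $Z$ with $|Z|\le k$, then some formula is satisfiable.*
2. *If some formula is satisfiable, then there is a set $Z$ with $|Z|=k$ such that $G-Z$ has treewidth at most $d-1$ and no path on $4d$ vertices.*

*Proof.* By repeating formulas, we may assume $t=2^{d\ell}$. Add $d\ell$ *index variables*, split into blocks $I_1,\dots,I_d$ of size $\ell$. An assignment $\alpha$ to all $n+d\ell$ variables selects a formula through its values on the index variables.

Let $c$ range over the $O(n^3)$ possible clauses on the original variables. Say that $\alpha$ *respects* $c$ if $\alpha$ satisfies $c$ or the selected formula does not contain $c$. This depends only on the index variables and the variables of $c$. Some formula is satisfiable if and only if some $\alpha$ respects every $c$.

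Create a vertex for each of the $2(n+d\ell)$ literals. For each $c$, create a clique $Q_c$ with a vertex $(c,i,\sigma)$ for every $i\in\{1,\dots,d\}$ and every assignment $\sigma$ to $I_i$ and the variables of $c$. Let $M$ be the set of all these vertices, and let $Q_c(\alpha)$ be the set of the $d$ vertices of $Q_c$ that agree with $\alpha$. The following subsets of $M$ are *forbidden*:

- (i) a pair of opposite literals;
- (ii) a pair consisting of a vertex $(c,i,\sigma)$ and a literal that $\sigma$ makes false;
- (iii) a $d$-subset of $Q_c$ that is not $Q_c(\alpha)$ for any $\alpha$ respecting $c$.

For each forbidden set $B$, add a set $A_B$ of $d+1-|B|$ new vertices and make $B\cup A_B$ a clique. This defines $G$. Put
$$k=n+d\ell+\sum_c(|Q_c|-d).$$

As $|Q_c|\le d\,2^{\ell+3}$, there are $O(n^32^\ell\ell)$ forbidden pairs and $O(n^3t)$ sets of type (iii), and all can be listed in polynomial time. For type (iii), $A_B$ is a single vertex. So $M$, together with the sets $A_B$ of the forbidden pairs, is a vertex cover of the required size. Also $k\le|M|$.

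**(1)** The cliques $Q_c$ and the cliques $B\cup A_B$ of type (i) are pairwise disjoint. They require $|Q_c|-d$ deletions and one deletion each, respectively, and this uses up the budget. So exactly $d$ vertices of each $Q_c$ survive, and there is an assignment $\alpha$ all of whose true literals survive. Moreover, for types (ii) and (iii), $Z$ avoids $A_B$ and hence meets $B$.

By (iii), $Q_c\setminus Z=Q_c(\beta)$ for some $\beta$ respecting $c$. By (ii), $\beta$ agrees with $\alpha$ on the index variables and the variables of $c$. Thus $\alpha$ respects every $c$.

**(2)** Let $\alpha$ respect every $c$. Let $Z$ consist of all of $M$ except the true literals and the sets $Q_c(\alpha)$. Then $|Z|=k$, and $Z$ meets every forbidden set. Hence each component of $G-Z$ consists of a clique $K\subseteq M$ with $0\le|K|\le d$ and some sets $A_B$ with $B\setminus Z\subseteq K$. A central bag $K$, joined to the bags $A_B\cup(B\setminus Z)$, is a tree decomposition with bags of size at most $d$.

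Removing $K$ from a path in this component leaves segments, each inside one set $A_B$. A segment between two vertices of $K$ needs $|B\setminus Z|\ge2$, so it is the single vertex of a set $A_B$ of type (iii). There are at most $d-1$ such segments. There are at most two other segments, each with at most $d-1$ vertices. The path therefore has at most $d+3(d-1)<4d$ vertices. ∎

### 3.2 The lower bounds

*Proof of Theorem 1.* A solution to any of the three problems leaves no $K_{d+1}$ subgraph. Conversely, the set in Lemma 3.1(2) solves all three: treewidth at most $d-1$ excludes a $K_{d+1}$ minor, and a graph with a $P_{4d}$ minor has a $P_{4d}$ subgraph. So Proposition 2.1 applies to each problem, under either parameter, and rules out compressions of size $O(p^{d-\epsilon})$. For the second statement we may assume $\epsilon<1$. Writing down the adjacency matrix then turns a kernel with $O(p^{d/2-\epsilon})$ vertices into a compression of size $O(p^{d-2\epsilon})$. ∎

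## 4 Two structural results about treedepth

The first lemma shows that many disjoint connected sets next to $s$ force both comparability with $s$ and free room below $s$.

**Lemma 4.1.** *Let $T$ be a decomposition of a graph $H$, of height at most $\eta$. Let $C_1,\dots,C_\eta$ be pairwise disjoint connected sets with $s\in N_H(C_i)$ for all $i$. Then for some $i$, every vertex of $N_H(C_i)$ is comparable with $s$, and $\mathrm{depth}_T(s)+\mathrm{td}(H[C_i])\le\eta$.*

*Proof.* No $C_i$ contains $s$, and $s$ has at most $\eta-1$ other ancestors. So some $C_i$ contains no ancestor of $s$. Any vertex of this $C_i$ that is comparable with $s$ is a proper descendant of $s$. This applies to a neighbor of $s$ in $C_i$. By Observation 2.1 and connectivity, it then applies to every vertex of $C_i$. Observation 2.1 now gives the first conclusion. The second holds because $T$ has at most $\eta-\mathrm{depth}_T(s)$ levels below $s$. ∎

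The second lemma shows that these two properties suffice to restore deleted edges.

**Lemma 4.2** (Edge restoration)**.** *Let $H$ be a graph, $D\subseteq V(H)$ and $s\in V(H)\setminus D$. Let $H'$ be obtained by deleting all edges between $s$ and $D$. Suppose that $H'$ has a decomposition $T$ of height at most $\eta$ such that*

- *(a) every vertex of $N_H(D)$ is comparable with $s$, and*
- *(b) $\mathrm{depth}_T(s)+\mathrm{td}(H[D])\le\eta$.*

*Then $\mathrm{td}(H)\le\eta$.*

*Proof.* Let $W$ be the set of vertices of $D$ that are incomparable with $s$. A vertex $x\in N_H(W)$ lies in $D\setminus W$ or in $N_H(D)$, so it is comparable with $s$. It is not a proper descendant of $s$: otherwise its edge to $W$ would be present in $H'$ and contradict Observation 2.1. Hence $N_H(W)\subseteq\mathrm{anc}_T(s)$. Restrict $T$ to $V(H)\setminus W$. This is a decomposition of $H-W$, because every vertex of $D\setminus W$ is comparable with $s$. Now take a minimum-height decomposition of $H[W]$ and make its roots children of $s$. The result is a decomposition of $H$, and by (b) its height is at most $\eta$. ∎

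## 5 A uniformly polynomial kernel for Treedepth-$\eta$ Deletion

### 5.1 Structure of the input graph

Let $S$ be a modulator of $G$, and let $F$ be a nice decomposition of $G-S$ of height at most $\eta$. The *nodes* are the vertices of $G-S$ and one artificial node $\rho$ of depth $0$, whose children are the roots of $F$. We set $F_\rho=V(G)\setminus S$ and $\mathrm{anc}_F(\rho)=\emptyset$, and we never count $\rho$ as an ancestor.

For a node $v$, put $S_v=N_G(F_v)\cap S$. Every child $c$ of $v$ satisfies
$$S_c\subseteq S_v\qquad\text{and}\qquad N_G(F_c)\subseteq \mathrm{anc}_F(v)\cup S_c. \tag{1}$$

**Definition 5.1.** A pair of distinct vertices $p,q\in S_v$ is *rare at $v$* if at most $k+\eta$ nodes $w$ of the same depth as $v$ have $p,q\in S_w$. Let $r(v)$ be the number of pairs that are rare at $v$. The node $v$ is *plain* if $r(v)=0$.

A given pair is rare at no more than $k+\eta$ nodes of each depth. Therefore
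$$R:=\sum_v r(v)\le(\eta+1)(k+\eta)\binom{|S|}{2}\le\eta(k+\eta)|S|^2. \tag{2}$$

We group the plain children of a node $v$ into families, which may overlap.

- For $s\in S$, let $\mathcal C(v,s)$ be the set of plain children $c$ of $v$ with $s\in S_c$.
- For $s=v\ne\rho$, let $\mathcal C(v,s)$ be the set of children $c$ of $v$ with $S_c=\emptyset$.

In both cases, every $c\in\mathcal C(v,s)$ is plain and has $s\in N_G(F_c)$. In the second case the latter holds because $F_v$ is connected.

### 5.2 Reduction rules

**Rule 1.** Delete a component of $G$ that is disjoint from $S$.

Such a component has treedepth at most $\eta$, so Rule 1 preserves the answer.

**Rule 2.** Suppose that $|\mathcal C(v,s)|>\eta\,(3\eta+r(v))$. For each $x\in\mathrm{anc}_F(v)\cup\{s\}$, consider the nodes $c\in\mathcal C(v,s)$ with $x\in N_G(F_c)$. Mark $3\eta+r(v)$ of them with the largest values of $\mathrm{td}(G[F_c])$, or all of them if there are fewer. Then choose an unmarked $c^*\in\mathcal C(v,s)$ and delete all edges between $s$ and $F_{c^*}$.

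Since $v$ has a child, its depth is less than $\eta$, so there are at most $\eta$ choices of $x$. Thus $c^*$ exists, and at least one edge is deleted.

**Lemma 5.1.** *If Rule 2 turns $G$ into $G'$, then $(G,k)$ and $(G',k)$ are equivalent.*

*Proof.* Every modulator of $G$ is a modulator of its subgraph $G'$. Conversely, let $Z$ be a minimum modulator of $G'$ and assume $|Z|\le k$. We show that $Z$ is a modulator of $G$. If $s\in Z$, then $G-Z=G'-Z$, so assume $s\notin Z$.

Let $T$ be a decomposition of $G'-Z$ of height at most $\eta$. Comparability below refers to $T$. Put $D=F_{c^*}$. A set that avoids $D\cup\{s\}$ is incident with no deleted edge, so it induces the same graph and has the same neighborhood in $G$ and in $G'$.

**Claim 5.1.** *Let $w\in\{v,c^*\}$. If a pair $p,q\in S_w\setminus Z$ is not rare at $w$, then $p$ and $q$ are comparable.*

*Proof.* At least $k+\eta$ nodes $w'\ne w$ of the same depth as $w$ have $p,q\in S_{w'}$. Their sets $F_{w'}$ are connected, pairwise disjoint, and avoid $D\cup\{s\}$. At least $\eta$ of them also avoid $Z$. Apply Lemma 4.1 to these sets in $G'-Z$, with $p$ in the role of $s$. ◇

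Let $X$ be the union of the sets $F_c$ over all children $c$ of $v$.

**Claim 5.2.** $|Z\cap X|\le2\eta+r(v)$.

*Proof.* The set $(Z\setminus X)\cup N_G(X)$ is a modulator of $G'$, because each component left by its removal lies in $X\subseteq V(G)\setminus S$ or avoids $Z$. As $Z$ is minimum, $|Z\cap X|\le|N_G(X)\setminus Z|$.

By (1), $N_G(X)\subseteq\mathrm{anc}_F(v)\cup S_v$, and $|\mathrm{anc}_F(v)|\le\eta$. From $S_v\setminus Z$, discard one vertex of each pair that is rare at $v$. By Claim 5.1 the remaining vertices are pairwise comparable, so there are at most $\eta$ of them. Hence $|S_v\setminus Z|\le\eta+r(v)$, and the claim follows. ◇

We now check conditions (a) and (b) of Lemma 4.2 for the graph $G-Z$, the set $D\setminus Z$ and the vertex $s$. The neighborhood of $D\setminus Z$ in $G-Z$ is contained in $N_G(D)\setminus Z$, so consider any $x\in N_G(D)\setminus Z$.

*Suppose that $x\in\mathrm{anc}_F(v)\cup\{s\}$.* Since $c^*$ is unmarked, $3\eta+r(v)$ other nodes $c$ were marked for $x$. Their sets $F_c$ are pairwise disjoint connected subsets of $X$ that avoid $D\cup\{s\}$. Each has $s$ and $x$ in its neighborhood and has treedepth at least $\mathrm{td}(G[D])$. By Claim 5.2, at least $\eta$ of them avoid $Z$. Lemma 4.1, applied in $G'-Z$, shows that $x$ is comparable with $s$ and that
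$$\mathrm{depth}_T(s)+\mathrm{td}(G[D])\le\eta.$$
This case does occur, namely for $x=s$, so (b) holds.

*Otherwise $x\in S_{c^*}\setminus\{s\}$, by (1).* Then $S_{c^*}\neq\emptyset$, so the family $\mathcal C(v,s)$ is of the first kind and $s\in S_{c^*}$. Since $c^*$ is plain, Claim 5.1 shows that $x$ is comparable with $s$.

Thus (a) holds as well, and Lemma 4.2 gives $\mathrm{td}(G-Z)\le\eta$. ∎

**Lemma 5.2.** *If neither rule applies to $G$, $S$ and $F$, then $G$ has at most $(2\eta)^{O(\eta)}(k+\eta)|S|^3$ vertices and edges.*

*Proof.* For $s\in S$, let $U_s$ be the set of vertices $u\notin S$ such that every $w\in\mathrm{anc}_F(u)$ has $s\in S_w$ or $S_w=\emptyset$. This set is closed under taking ancestors, and it contains every neighbor of $s$ outside $S$.

Every $u\notin S$ lies in some $U_s$. Indeed, the sets $S_w$ shrink along the path from the root of its tree down to $u$, and the first is nonempty because Rule 1 does not apply. So we may take any $s$ in the last nonempty one.

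Fix $s\in S$ and put $\Delta=6\eta^2$. A plain child of a node $v$ that lies in $U_s$ belongs to $\mathcal C(v,s)$ or to $\mathcal C(v,v)$. For $v=\rho$ it belongs to $\mathcal C(v,s)$, again by Rule 1. Since Rule 2 does not apply, $v$ has at most
$$2\eta\,(3\eta+r(v))\le\Delta\,(1+r(v))$$
such children. In particular, a plain node has at most $\Delta$.

Each $u\in U_s$ is reached from a node $v$ that is either $\rho$ or not plain, by between $0$ and $\eta$ downward steps, each entering a plain node of $U_s$. From one such $v$ we reach at most $(1+r(v))\sum_{j=0}^{\eta}\Delta^j\le2\Delta^\eta(1+r(v))$ nodes. There are at most $R+1$ choices of $v$, and their values $r(v)$ sum to $R$. Hence
$$|U_s|\le2\Delta^\eta(2R+1).$$

Finally, $|V(G)|\le|S|+\sum_s|U_s|$. There are at most $|S|^2$ edges inside $S$, at most $\sum_s|U_s|$ edges leaving $S$, and at most $\eta|V(G)|$ edges in $G-S$. The lemma follows from (2). ∎

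### 5.3 The kernelization algorithm

*Proof of Theorem 2.* Apply Lemma 2.1. If it reports a no-instance, answer no. Otherwise we have a modulator $S$ with $|S|\le2^\eta k$. Compute a nice decomposition $F$ of $G-S$ of height at most $\eta$. If one of the rules applies, apply it once, recompute $F$, and repeat.

Each round takes polynomial time and deletes an edge or a vertex. The set $S$ remains a modulator, and by Lemma 5.1 the answer is preserved. When no rule applies, Lemma 5.2 bounds the number of vertices and edges by
$$(2\eta)^{O(\eta)}(k+\eta)(2^\eta k)^3=(2\eta)^{O(\eta)}k^4.$$

If a subgraph is wanted also when Lemma 2.1 reports a no-instance, stop that algorithm after round $k+1$. Let $G_0$ be the subgraph induced by all sets $A\cup B$ found so far. Then $(G_0,k)$ is a no-instance, and the sets $A$ form a modulator of $G_0$ of size at most $2^\eta(k+1)$. Apply the rules to $G_0$. ∎

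## 6 Conclusion

Because the rules only pass to subgraphs, they also bound obstructions. Suppose that $G$ has no modulator of size at most $k$, while every proper subgraph has one. Then $G$ has a modulator $S$ of size at most $k+1$, and neither rule can apply. By Lemma 5.2, $G$ has at most $(2\eta)^{O(\eta)}(k+1)^4$ vertices and edges. This covers minor-minimal obstructions and improves the bound $2^{O(\eta^2)}k^6$ stated in [11]. For $k=0$ it recovers the bound $\eta^{O(\eta)}$ of Chen et al. [4].

We close with two questions.

- What is the best exponent for Treedepth-$\eta$ Deletion? Theorem 2 gives $O(k^4\log k)$ bits, while $O(k^{2-\epsilon})$ bits are impossible unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [7].
- Does Lemma 4.2 have a counterpart for path decompositions? This could help with the conjecture of Ghazy et al. [10] that Pathwidth-$\eta$ Deletion has uniformly polynomial kernels.

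## References

[1] A. Agrawal and M. S. Ramanujan. Approximately interpolating between uniformly and non-uniformly polynomial kernels. FSTTCS 2023.

[2] H. L. Bodlaender, B. M. P. Jansen and S. Kratsch. Kernel bounds for structural parameterizations of pathwidth. SWAT 2012.

[3] H. L. Bodlaender, B. M. P. Jansen and S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.* 28 (2014).

[4] J. Chen, W. Czerwiński, Y. Disser, A. E. Feldmann, D. Hermelin, W. Nadara, Ma. Pilipczuk, Mi. Pilipczuk, M. Sorge, B. Wróblewski and A. Zych-Pawlewicz. Efficient fully dynamic elimination forests with applications to detecting long paths and cycles. SODA 2021. arXiv:2006.00571.

[5] M. Cygan, D. Lokshtanov, Ma. Pilipczuk, Mi. Pilipczuk and S. Saurabh. On the hardness of losing width. *Theory Comput. Syst.* 54 (2014).

[6] H. Dell and D. Marx. Kernelization of packing problems. SODA 2012.

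[7] H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61 (2014).

[8] F. V. Fomin, D. Lokshtanov, N. Misra and S. Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. FOCS 2012.

[9] J. Gajarský, P. Hliněný, J. Obdržálek, S. Ordyniak, F. Reidl, P. Rossmanith, F. Sánchez Villaamil and S. Sikdar. Kernelization using structural parameters on sparse graph classes. *J. Comput. Syst. Sci.* 84 (2017).

[10] A. Ghazy, J. Greilhuber, T. A. Hartmann and R. Sharma. Where treewidth and pathwidth diverge: towards a uniform kernel for Pathwidth-$\eta$ Deletion. ESA 2026. arXiv:2608.09800.

[11] A. C. Giannopoulou, B. M. P. Jansen, D. Lokshtanov and S. Saurabh. Uniform kernelization complexity of hitting forbidden minors. *ACM Trans. Algorithms* 13 (2017). Lemma numbers refer to arXiv:1502.03965 (February 2015).

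[12] W. Lochet and R. Sharma. Uniform polynomial kernel for deletion to $K_{2,p}$ minor-free graphs. ISAAC 2024.

[13] F. Reidl, P. Rossmanith, F. Sánchez Villaamil and S. Sikdar. A faster parameterized algorithm for treedepth. ICALP 2014.

[14] R. Sharma and M. Włodarczyk. Protrusion decompositions revisited: uniform lossy kernels for reducing treewidth and linear kernels for hitting disconnected minors. arXiv:2601.08424 (2026).
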